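\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mc}[1]{\mathcal{#1}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\II{\mathbb{I}}
\def\cS{\mathcal{S}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\J{\mathcal{J}}
\def\T{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\hA{\hat{\A}}
\def\hB{\hat{\B}}
\def\hF{\hat{\mathcal{F}}}
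\def\kk{\mathfrak{k}}
\def\ud{\mathrm{d}}
\def\dev{\partial}

\begin{document}

\title[Poisson cohomology of difference operators]{The Poisson cohomology of Hamiltonian difference operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Poisson cohomology of local Hamiltonian difference operators with any number of components, of any order, and with possibly non-constant coefficients. We assume a regularity condition, which holds generically and cannot be omitted. If the operator has full rank, its kernel at one point is a finite-dimensional quadratic Lie algebra, and the Poisson cohomology is determined by the action of the shift on the cohomology of this Lie algebra. For the other operators we obtain the same description, over formal power series, in terms of a family of Lie algebras, and the cohomology is infinite-dimensional. This extends theorems of Casati and Wang and of Casati and Valeri on particular constant operators. As applications we treat the stretched operators, the two-component normal forms of order $(-1,1)$, and the second Hamiltonian structures of the Toda and Volterra lattices.
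\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $u=(u^1,\dots,u^\ell)$ be a function of time and of a lattice site, let $\cS$ be the shift of the lattice, and write $u_n=\cS^nu$. A differential-difference system is Hamiltonian if it has the form
\begin{equation}\label{eq:K}
\dev_tu=K\frac{\delta H}{\delta u},\qquad K=\sum_{l=-N}^NK_l\,\cS^l,
\end{equation}
where the matrix difference operator $K$, said to be of order $(-N,N)$, defines a Poisson bracket on local functionals. The Toda lattice has two such formulations \cite{kmw13}. After a change of coordinates the first operator is
\begin{equation}\label{eq:H0}
H_0=\begin{pmatrix}0&\cS-1\\1-\cS^{-1}&0\end{pmatrix},
\end{equation}
while the second one, in the original coordinates $(u,v)$, is
\begin{equation}\label{eq:H2}
H_2=\begin{pmatrix}u(\cS-\cS^{-1})\circ u&u(\cS-1)\circ v\\ v(1-\cS^{-1})\circ u&u\cS-\cS^{-1}\circ u\end{pmatrix}.
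\end{equation}

The Casimirs, the symmetries and the deformations of a Poisson bracket are governed by its Poisson cohomology, introduced by Lichnerowicz \cite{l77}. For differential operators, Getzler \cite{G02} computed it in the case of hydrodynamic type, and De Sole and Kac \cite{dSK} for quasiconstant operators with invertible leading coefficient. Bakalov, De Sole and Kac \cite{BDSK} treated, among others, the affine and Virasoro Poisson vertex algebras.

Much less is known for difference operators. Casati and Wang \cite{CW} computed the cohomology of the scalar operator $\cS-\cS^{-1}$ and bounded the dimensions for its stretched versions $\cS^k-\cS^{-k}$. Casati and Valeri \cite{CV} computed it for nondegenerate operators of order $(0,0)$ and for $H_0$, where they found the dimensions $3,3,1$ in degrees $0,1,2$. These proofs use coordinates in which the operator is constant. On the other hand, the operators of order $(-1,1)$ with nondegenerate leading term are attached to Poisson--Lie groups, by a theorem of Dubrovin \cite{Dub89} proved in full in \cite{DGV}, and in general they have no constant form. To our knowledge, in the non-constant case their cohomology was not known, even for $H_2$.

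In this paper we place no restriction on the order, on the number of components or on the leading term. Suppose first that $K$ has full rank. Freeze its coefficients at a constant configuration $c$, and let $\kk$ be the space of all two-sided sequences annihilated by the resulting operator. Under a regularity condition, $\kk$ is a quadratic Lie algebra of dimension at most $2N\ell$, and the shift is an automorphism $\sigma$ of it. Our main result (Theorem \ref{thm:main}) is that, for any normal algebra of difference functions, the Poisson cohomology satisfies
\begin{equation}\label{eq:intro}
\dim H^p(\hF,d_P)=b_p+b_{p+1},\qquad b_p=\dim H^p(\kk)^\sigma,
\end{equation}
where $H^p(\kk)^\sigma$ is the $\sigma$-invariant part of the Lie algebra cohomology of $\kk$. For $H_0$ the Lie algebra is Abelian of dimension two and $\sigma=1$, which gives back the result of \cite{CV}. For $H_2$ it is $\mathfrak{gl}_2$ and the dimensions are $2,1,1,2,1$; moreover, every formal deformation of $H_2$ is equivalent to a rescaling.

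We then remove the assumption on the rank. Over formal power series, the cohomology of every regular Hamiltonian operator is described by a family of Lie algebras parametrised by the Casimirs, and it is finite-dimensional exactly when the rank is full (Theorem \ref{thm:general}). Regularity is automatic for constant coefficients and for invertible leading terms, and every operator with analytic coefficients is regular near a generic periodic configuration (Proposition \ref{prop:regular} and Remark \ref{rem:periodic}). Without regularity \eqref{eq:intro} is false (Remark \ref{rem:singular}).

The passage from densities to functionals by a long exact sequence is standard \cite{dSK,CW,CV}. Our model for the rest of the argument is the local splitting of finite-dimensional Lie algebroids \cite{Mac,Fer}, and in Section \ref{sec:general} we use the method of Euler-like vector fields \cite{BLM}. Lie algebroids have been applied to the cohomology of Poisson vertex algebras in \cite{Bou,DSLV}. The difficulty on the lattice is that a splitting may involve infinitely many sites, whereas a local density may not. Proposition \ref{prop:split} and Lemma \ref{lem:bounded} deal with this point.

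The paper is organized as follows. In Section \ref{sec:prelim} we fix the notation. In Section \ref{sec:regular} we introduce regular operators and the Lie algebra $\kk$. In Section \ref{sec:coho} we prove the two main theorems, and in Section \ref{sec:eg} we apply them to examples.

\section{Difference functions and poly-vectors}\label{sec:prelim}

\subsection{Algebras of difference functions}
We follow \cite{DSKVW,CV}. Let $\II=\{1,\dots,\ell\}\times\Z$. For $\alpha=(i,n)\in\II$ we write $u_\alpha=u^i_n$, and we call $n_\alpha=n$ the \emph{site} of $\alpha$. An \emph{algebra of difference functions} is a commutative unital algebra $\A\supset\C[u_\alpha]$ with commuting derivations $\dev_\alpha$ extending $\dev/\dev u_\alpha$, and with an automorphism $\cS$ such that $\cS u^i_n=u^i_{n+1}$ and $\cS\dev_{(i,n)}=\dev_{(i,n+1)}\cS$. Each element is required to depend on finitely many variables, that is, to be killed by almost all $\dev_\alpha$. As in \cite{CV}, we assume that $\Ker(\cS-1)=\bigcap_\alpha\Ker\dev_\alpha$ and that this is a field $\mc C$. By a subalgebra we mean an algebra of difference functions inside $\A$ with the same field $\mc C$.

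Order $\II$ first by sites, in the order $0,-1,1,-2,\dots$, and then by $i$. The algebra $\A$ is \emph{normal} if each $\dev_\alpha$ maps the space of functions of the $u_\beta$, $\beta\leq\alpha$, onto itself. Let $\Omega(\A)$ be the exterior algebra over $\A$ on the symbols $\delta u_\alpha$, with the de Rham differential $\delta$. We recall the Poincar\'e lemma of \cite{DSKVW}.

\begin{lemma}\label{lem:poincare}
If $\A$ is normal, then $H(\Omega(\A),\delta)=\mc C$, in degree $0$.
\end{lemma}
\begin{proof}
Let $\omega$ be closed and let $\alpha$ be the largest index such that $u_\alpha$ or $\delta u_\alpha$ occurs in it. Write $\omega=\omega_0+\delta u_\alpha\,\omega_1$, with $\omega_0,\omega_1$ free of $\delta u_\alpha$, and integrate the coefficients of $\omega_1$ in $u_\alpha$ to get a form $\omega_2$. Then $\omega-\delta\omega_2$ is closed and free of $\delta u_\alpha$, hence also of $u_\alpha$. We conclude by induction on $\alpha$.
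\end{proof}

We shall need to substitute constants for the variables on a half-line. Let $\II_+$ and $\II_-$ be the sets of indices with $n_\alpha\geq0$ and $n_\alpha<0$ respectively. For $c\in\mc C^\ell$ we put $c_{(i,n)}=c^i$.

\begin{definition}\label{def:base}
The vector $c$ is a \emph{base point} of $\A$ if there are two commuting $\mc C$-algebra endomorphisms $\ev_\pm$ of $\A$ such that
\begin{enumerate}[(a)]
\item $\ev_\pm u_\alpha=c_\alpha$ and $\dev_\alpha\ev_\pm=0$ for $\alpha\in\II_\pm$, while $\dev_\alpha\ev_\pm=\ev_\pm\dev_\alpha$ for $\alpha\in\II_\mp$;
\item $\ev_\pm f=f$ if $f$ does not depend on the $u_\alpha$, $\alpha\in\II_\pm$;
\item the map $\ev=\ev_+\ev_-\colon\A\to\mc C$ satisfies $\ev\cS=\ev$.
\end{enumerate}
We write $f(c)=\ev f$.
\end{definition}

Polynomials, Laurent polynomials, and holomorphic functions of finitely many $u_n$ ranging in a domain of $\C^\ell$ all have base points. So does the normal algebra of formal power series
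\[
\mc O_c=\bigcup_{m\geq0}\mc C[[\,u_\alpha-c_\alpha\mid |n_\alpha|\leq m\,]].
\]

\subsection{Hamiltonian operators and the Poisson complex}
To an operator $K$ as in \eqref{eq:K}, with coefficients in $\A$, we associate the matrix $\pi^{(i,n)(j,m)}=\cS^nK^{ij}_{m-n}$. The operator is \emph{Hamiltonian} if $\pi^{\alpha\beta}=-\pi^{\beta\alpha}$ and
\begin{equation}\label{eq:jacobi}
\sum_\gamma\left(\dev_\gamma\pi^{\alpha\beta}\,\pi^{\gamma\mu}+\dev_\gamma\pi^{\beta\mu}\,\pi^{\gamma\alpha}+\dev_\gamma\pi^{\mu\alpha}\,\pi^{\gamma\beta}\right)=0.
\end{equation}
Note that $\pi^{\alpha\beta}$ and $\dev_\gamma\pi^{\alpha\beta}$ vanish unless the sites of their indices are within a fixed distance of each other.

In the $\theta$ formalism \cite{CW,CV}, the densities of poly-vectors form the exterior algebra $\hA=\bigoplus_p\hA^p$ over $\A$ on generators $\theta_\alpha$, with $\cS\theta_{i,n}=\theta_{i,n+1}$. The local poly-vectors form the quotient $\hF=\hA/(\cS-1)\hA$, and $\int$ denotes the projection. Put
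\[
X_\alpha=\sum_\beta\pi^{\alpha\beta}\theta_\beta .
\]
The Poisson bivector of $K$ is $P=\int\omega_P$, where $\omega_P=\frac12\sum_{n_\gamma=0}\theta_\gamma X_\gamma$. The Poisson differential $d_P=[P,-]$ on $\hF$ is induced by $-D$, where $D$ is the odd derivation of $\hA$ given by
\begin{equation}\label{eq:D}
Df=\sum_\alpha\dev_\alpha f\,X_\alpha\quad(f\in\A),\qquad D\theta_\gamma=\frac12\sum_{\alpha,\beta}\dev_\gamma\pi^{\alpha\beta}\,\theta_\alpha\theta_\beta .
\end{equation}
We have $D\cS=\cS D$ and $D^2=0$. In particular $DX_\alpha=0$, so that
\[
\rho\colon(\Omega(\A),\delta)\to(\hA,D),\qquad\rho(f)=f,\quad\rho(\delta u_\alpha)=X_\alpha,
\]
is a morphism of differential graded algebras.

For an automorphism $\sigma$ of a vector space $V$, we denote by $V^\sigma$ and $V_\sigma$ the kernel and the cokernel of $\sigma-1$.

\begin{lemma}\label{lem:les}
For every $p\geq0$ there is an exact sequence
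\[
0\to H^p(\hA,D)_\cS\to H^p(\hF,d_P)\to H^{p+1}(\hA,D)^\cS\to0 .
\]
The last map sends $[\int\omega]$ to $[\phi]$, where $D\omega=(\cS-1)\phi$.
\end{lemma}
\begin{proof}
The kernel of $\cS-1$ on $\hA$ is $\mc C$. Take the long exact sequence of $0\to\hA/\mc C\xrightarrow{\cS-1}\hA\to\hF\to0$, and note that $H^p(\hA/\mc C)$ equals $H^p(\hA)$ for $p\geq1$ and $H^0(\hA)/\mc C$ for $p=0$.
\end{proof}

\section{Regular operators and their isotropy Lie algebra}\label{sec:regular}

\subsection{Regular operators}
From now on $K$ is a Hamiltonian operator of the form \eqref{eq:K}.

\begin{definition}\label{def:regular}
The operator $K$ has \emph{full rank} if the $X_\alpha$ are linearly independent over $\A$. It is \emph{regular} over $\A$ if the $\A$-module $\hA^1$ has a basis
\begin{equation}\label{eq:basis}
\{X_a\}_{a\in I}\cup\{e_j\}_{j\in J},\qquad I\subset\II,
\end{equation}
such that every $X_\alpha$ lies in the span of the $X_a$, $a\in I$.
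\end{definition}

Regularity is preserved by extension of scalars. A regular operator has full rank if and only if $I=\II$, and in this case $|J|\leq2N\ell$. Indeed, for large $m$, any finite set of $e_j$'s and the $(2m+1)\ell$ elements $X_\alpha$ with $|n_\alpha|\leq m$ are independent in the span of the $(2m+2N+1)\ell$ generators $\theta_\beta$ with $|n_\beta|\leq m+N$.

Full rank is much weaker than nondegeneracy of the leading term, as $H_0$ shows. The next proposition says that regularity is generic.

\begin{proposition}\label{prop:regular}
\begin{enumerate}[(a)]
\item If $K_N$ is invertible over $\A$, then $K$ is regular of full rank, and one can take as $e_j$ the $\theta_\alpha$ with $-N\leq n_\alpha<N$.
\item If $\A$ is a domain, there is $\Delta\in\A\setminus\{0\}$ such that $K$ is regular over $\A[\cS^n\Delta^{-1}\mid n\in\Z]$.
\item If $K$ has constant coefficients, it is regular over any algebra.
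\end{enumerate}
\end{proposition}
\begin{proof}
(a) The matrix $K_{-N}=-\cS^{-N}K_N^T$ is invertible as well. Hence we can successively exchange the $\theta_{i,n+N}$ for the $X_{(i,n)}$ when $n\geq0$, and the $\theta_{i,n-N}$ for the $X_{(i,n)}$ when $n<0$.

(b) Let $\mathbb F$ be the field of fractions of $\A$. Let $E$ be an $\mathbb F$-vector space with basis $\{y_\alpha\}_{\alpha\in\II}$, on which $\cS$ shifts both coefficients and sites, and let $M=\cS M$ be a subspace. We claim that there are a subset $I_M\subset\II$ and a finite set $W\subset M$ with the following properties. The span of $\{y_a\}_{a\in I_M}$ meets $M$ trivially, and every $y_\alpha$ is a combination of these $y_a$ and of shifts of elements of $W$, with coefficients in the ring generated by the shifts of the coordinates of the elements of $W$.

For this purpose, order the indices $(i,n)$ by the usual order of $n$ and then by $i$. Call $i$ a right (respectively, left) pivot if some element of $M$ has its last (respectively, first) nonzero coordinate at $(i,0)$. For each pivot put in $W$ one such element, with that coordinate equal to $1$. Let all these elements be supported on the sites $|n|\leq m$. By subtracting their shifts, we can eliminate from any vector the coordinates $(i,n)$ with $n>m$ and $i$ a right pivot, and then those with $n<-m$ and $i$ a left pivot. An element of $M$ in which all these coordinates vanish is supported on $|n|\leq m$. Such elements form a finite-dimensional space. We add to $W$ a reduced echelon basis of it and eliminate the corresponding pivot coordinates too. The claim holds with $I_M$ the set of remaining indices.

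Apply the claim to the kernel and to the image of $\rho\colon\mathbb F\otimes_\A\Omega^1(\A)\to\mathbb F\otimes_\A\hA^1$, and call $I$ and $J$ the resulting subsets. Let $\Delta$ be a common denominator for the coordinates of the elements of the two sets $W$, and for those of chosen $\rho$-preimages of the elements of the second set. Once the shifts of $\Delta$ are inverted, the $X_a$, $a\in I$, span the image of $\rho$, and together with the $\theta_j$, $j\in J$, they span all $\theta_\alpha$. These elements are independent over $\mathbb F$.

(c) Repeat the argument of (b) with $\mathbb F=\mc C$.
\end{proof}

\begin{remark}\label{rem:periodic}
Let the coefficients of $K$ be holomorphic for $u_n$ in a connected open set $U\subset\C^\ell$. The function $\Delta$ may vanish on all constant configurations. However, if $k$ is large, none of its shifts vanishes identically on the space $U^k$ of $k$-periodic configurations. Hence they are all nonzero at the points $c$ of a dense open subset of $U^k$. Regard $k$ consecutive sites as one site with $k\ell$ components, the shift now being $\cS^k$. Then $c$ is a constant configuration and $K$ is regular over $\mc O_c$. In this sense Theorem \ref{thm:general} below applies to every Hamiltonian operator with analytic coefficients.
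\end{remark}

\subsection{The isotropy Lie algebra}\label{sec:iso}
Let $K$ be regular of full rank over an algebra $\B$ with base point $c$. Let $K_c$ be the constant operator obtained by evaluating the coefficients at $c$, and put
\[
\kk=\Ker K_c=\Big\{\xi\in\mc C^{\II}\ \Big|\ \sum_\beta\pi^{\alpha\beta}(c)\,\xi_\beta=0\ \text{ for all }\alpha\Big\}.
\]
No condition is imposed on the support of $\xi$. The shift of sequences, $(\sigma\xi)_{(i,n)}=\xi_{(i,n+1)}$, acts on $\kk$.

The ideal $\J\subset\hB$ generated by $\Ker\ev$ and by the $X_\alpha$ is stable under $D$ and $\cS$. The quotient is the exterior algebra over $\mc C$ on the span of the $\theta_\alpha$ modulo the span of the $X_\alpha(c)$. This space has the basis $\{e_j(c)\}_{j\in J}$, and its dual is $\kk$. Thus $\dim\kk=|J|\leq2N\ell$, and we have an $\cS$-equivariant projection
\[
q\colon\hB\to\hB/\J=\Lambda\kk^* .
\]
The differential $\ud$ induced by $D$ makes $\Lambda\kk^*$ the Chevalley--Eilenberg complex of a Lie bracket on $\kk$. With the sign convention $\ud\theta_\gamma(\xi,\eta)=[\xi,\eta]_\gamma$, the bracket is
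\begin{equation}\label{eq:bracket}
[\xi,\eta]_\gamma=\sum_{\alpha,\beta}\dev_\gamma\pi^{\alpha\beta}(c)\,\xi_\alpha\eta_\beta .
\end{equation}
We call $\kk$ the \emph{isotropy Lie algebra} of $K$ at $c$; clearly $\sigma$ is an automorphism of it. Since $\kk^*$ is the $\mc C[z,z^{-1}]$-module presented by the matrix $K_c(z)$, the Smith normal form shows that $\det K_c(z)$ is, up to a nonzero monomial factor, the characteristic polynomial of $\sigma$.

Let $\chi_\alpha=1$ for $\alpha\in\II_-$ and $\chi_\alpha=0$ otherwise. The discrete Green form of $K_c$ is the finite sum
\begin{equation}\label{eq:form}
\langle\xi,\eta\rangle=\sum_{\alpha,\beta}(\chi_\alpha-\chi_\beta)\,\pi^{\alpha\beta}(c)\,\xi_\alpha\eta_\beta .
\end{equation}

\begin{proposition}\label{prop:quadratic}
The form \eqref{eq:form} on $\kk$ is symmetric, nondegenerate, $\ad$-invariant and $\sigma$-invariant.
\end{proposition}
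\begin{proof}
Symmetry is clear. Since $K_c\xi=K_c\eta=0$, the sum does not change if we modify $\chi$ at finitely many indices, and this gives $\sigma$-invariance.

Let $\xi,\eta,\psi\in\kk$. Evaluate \eqref{eq:jacobi} at $c$, multiply by $(\chi_\alpha-\chi_\mu)\xi_\alpha\eta_\beta\psi_\mu$ and sum; only finitely many terms are nonzero. In the first term we may replace $\chi_\alpha$ by $\chi_\gamma$, because $K_c\psi=0$, and we get $\langle[\xi,\eta],\psi\rangle$. In the second we may replace $\chi_\mu$ by $\chi_\gamma$, because $K_c\xi=0$, and we get $-\langle[\eta,\psi],\xi\rangle$. The third vanishes because $K_c\eta=0$. This proves $\ad$-invariance.

Finally, $\langle\xi,\eta\rangle=-\sum_\beta(K_c\chi\xi)_\beta\,\eta_\beta$, and $K_c\chi\xi$ has finite support. If $\xi$ is orthogonal to $\kk$, it follows that $K_c\chi\xi=K_cw$ with $w$ of finite support. Then $\xi$ is the sum of the two elements $\chi\xi-w$ and $(1-\chi)\xi+w$ of $\kk$, each vanishing on a half-line. Both satisfy the nontrivial scalar recurrence given by $\det K_c(\sigma)$, so both are zero.
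\end{proof}

We denote by $\Phi(\xi,\eta,\psi)=\langle[\xi,\eta],\psi\rangle$ the Cartan $3$-cocycle of $\kk$.

\begin{remark}
Let $N=1$ and let $K_1$ be invertible. By \cite[Proposition 6]{CV}, $\pi^{\alpha\beta}$ depends only on the variables at the sites $n_\alpha$ and $n_\beta$. Hence the elements of $\kk$ vanishing at the site $0$ and those vanishing at the site $-1$ form two complementary isotropic subalgebras. So, for the operators in Dubrovin's class, $\kk$ is the Drinfeld double of a Lie bialgebra of dimension $\ell$.
\end{remark}

\section{The Poisson cohomology}\label{sec:coho}

\subsection{Operators of full rank}

\begin{theorem}\label{thm:main}
Let $\A$ be a normal algebra of difference functions and let $K$ be a Hamiltonian operator of full rank. Assume that $K$ is defined and regular over a subalgebra $\B\subset\A$ with a base point $c$, and let $\kk$ be the isotropy Lie algebra at $c$. Then $H(\hA,D)\cong H(\kk)$, and for every $p\geq0$ there is an exact sequence
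\begin{equation}\label{eq:main}
0\to H^p(\kk)_\sigma\to H^p(\hF,d_P)\to H^{p+1}(\kk)^\sigma\to0 .
\end{equation}
In particular \eqref{eq:intro} holds, and $H^p(\hF,d_P)=0$ for $p>2N\ell$. For $p=2$, the image of $[P]$ in $H^3(\kk)$ is $\frac12[\Phi]$.
\end{theorem}

The main step of the proof is a splitting of the complex of densities, which does not require normality. The idea is to place a copy of the generators $e_j$ far to the left, where they are not affected by a substitution on the right half-line, and vice versa.

\begin{proposition}\label{prop:split}
There is a morphism $s\colon\Lambda\kk^*\to\hB$ of differential graded $\mc C$-algebras such that $qs=1$ and
\begin{equation}\label{eq:split}
\Omega(\B)\otimes_{\mc C}\Lambda\kk^*\to\hB,\qquad\omega\otimes\phi\mapsto\rho(\omega)\,s(\phi),
\end{equation}
is an isomorphism of differential graded algebras.
\end{proposition}
\begin{proof}
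Write the finitely many elements $De_j$ in terms of the basis \eqref{eq:basis}. They involve finitely many $X_\alpha$, and their coefficients depend on finitely many $u_\alpha$. Hence we can choose $m$ so large that, for $e^\pm_j=\cS^{\pm m}e_j$, each $De_j^\pm$ is a polynomial in the $e^\pm_{j'}$ and in the $X_\alpha$, $\alpha\in\II_\pm$, whose coefficients depend only on the $u_\alpha$, $\alpha\in\II_\pm$.

Either family $\{e^\pm_j\}$, together with the $X_\alpha$, is a basis of $\hB^1$. We can therefore define two algebra endomorphisms $\Pi_\pm$ of $\hB$ by
\[
\Pi_\pm|_\B=\ev_\pm,\qquad
\Pi_\pm X_\alpha=\begin{cases}0,&\alpha\in\II_\pm,\\X_\alpha,&\alpha\in\II_\mp,\end{cases}\qquad
\Pi_\pm e^\mp_j=e_j^\mp .
\]
They commute with $D$, as we check on generators. On $\B$ this follows from Definition \ref{def:base}(a). On $X_\alpha$ it holds because $DX_\alpha=0$. On $e_j^\mp$ it holds because $\Pi_\pm$ fixes $De_j^\mp$, by the choice of $m$ and Definition \ref{def:base}(b). On the same generators we see that $q\Pi_\pm=q$.

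The composition $\Pi=\Pi_+\Pi_-$ restricts to $\ev$ on $\B$ and kills every $X_\alpha$. Hence it kills $\J$, and $\Pi=sq$ for a morphism $s$ of differential graded algebras. From $q\Pi=q$ we get $qs=1$.

It remains to show that the elements $s(qe_j^+)=\Pi e_j^+$, together with the $X_\alpha$, form a basis of $\hB^1$. Modulo the span of the $X_\alpha$ we have $e^+\equiv Te^-$, with $T$ an invertible matrix over $\B$. Therefore $\Pi e^+=\Pi_+e^+\equiv\ev_+(T)\,e^-$, and $\ev_+(T)$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extending scalars in \eqref{eq:split} we obtain an isomorphism $\Omega(\A)\otimes_{\mc C}\Lambda\kk^*\cong\hA$. By Lemma \ref{lem:poincare} and the K\"unneth formula, $s$ induces an isomorphism $H(\kk)\cong H(\hA,D)$.

We claim that every cocycle $\omega\in\hB$ is cohomologous to $sq\omega$ in $\hA$. The difference lies in $\Ker q$, which \eqref{eq:split} identifies with $\Omega'\otimes\Lambda\kk^*$, where $\Omega'=\Ker\ev\oplus\,\Omega^{\geq1}(\B)$. Since $H^0(\Omega')=0$, the map $H(\Omega')\to H(\Omega(\A))=\mc C$ is zero, and the claim follows from the K\"unneth formula. Apply it to $\omega=\cS s(\phi)$, for a cocycle $\phi\in\Lambda\kk^*$. As $q$ is equivariant, we find that the action of $\cS$ on $H(\hA,D)$ corresponds to that of $\sigma$ on $H(\kk)$. Lemma \ref{lem:les} now gives \eqref{eq:main}. Formula \eqref{eq:intro} follows because $H^p(\kk)$ is finite-dimensional.

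For the last statement consider the finite sum
\[
\phi=\frac1{12}\sum_{\alpha,\beta,\gamma,\mu}(3\chi_\gamma-\chi_\alpha-\chi_\beta-\chi_\mu)\,\dev_\gamma\pi^{\alpha\beta}\,\pi^{\gamma\mu}\,\theta_\alpha\theta_\beta\theta_\mu\in\hB^3 .
\]
The element $(\cS-1)\phi$ is given by the same formula, with $\chi$ replaced by the indicator function of the site $0$. In it the contribution of $\chi_\alpha+\chi_\beta+\chi_\mu$ vanishes by \eqref{eq:jacobi}, and what remains is $D\omega_P$. So the image of $[P]$ is $[q\phi]$. Split the weight in $\phi$ as $(\chi_\gamma-\chi_\mu)+(2\chi_\gamma-\chi_\alpha-\chi_\beta)$. The second summand contributes a finite sum of multiples of the $X_\gamma$, which lies in $\J$. Hence
\[
q\phi=\frac16\sum_{\gamma,\mu}(\chi_\gamma-\chi_\mu)\,\pi^{\gamma\mu}(c)\,(\ud\theta_\gamma)\,\theta_\mu=\frac12\Phi,
\]
by Proposition \ref{prop:quadratic}.
\end{proof}

\subsection{Operators of arbitrary rank}\label{sec:general}
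In this section $\A=\mc O_c$ and $K$ is any regular Hamiltonian operator, with basis \eqref{eq:basis}. For $a\in I$ put $x_a=u_a-c_a$, so that $Dx_a=X_a$. The quotient $\T$ of $\A$ by the ideal generated by the $x_a$ consists of the power series in the remaining variables; it is the algebra of functions on a transversal to the symplectic leaves.

Let $\J\subset\hA$ now be the ideal generated by the $x_a$ and the $X_a$, $a\in I$. It is stable under $D$ and contains $D\A$. So $\hA/\J$ is the exterior algebra over $\T$ on the $e_j$, with a $\T$-linear differential. As in Section \ref{sec:iso}, it is the Chevalley--Eilenberg complex of the Lie algebra over $\T$
\[
\kk_\T=\Big\{\xi\in\T^\II\ \Big|\ \sum_\beta\pi^{\alpha\beta}\xi_\beta=0\ \text{ for all }\alpha\Big\},\qquad[\xi,\eta]_\gamma=\sum_{\alpha,\beta}\dev_\gamma\pi^{\alpha\beta}\,\xi_\alpha\eta_\beta,
\]
where we only allow cochains that depend on finitely many components. We denote its cohomology by $H(\kk_\T)$. If $K$ has full rank, then $\T=\mc C$ and $\kk_\T=\kk$.

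\begin{theorem}\label{thm:general}
Let $K$ be a Hamiltonian operator which is regular over $\mc O_c$.
\begin{enumerate}[(a)]
\item The projection $q\colon\hA\to\hA/\J$ has a section $s$ commuting with the differentials, and it induces an isomorphism $H(\hA,D)\cong H(\kk_\T)$.
\item If $\sigma$ is the automorphism of $H(\kk_\T)$ induced by $q\cS s$, then for every $p\geq0$ there is an exact sequence
\[
0\to H^p(\kk_\T)_\sigma\to H^p(\hF,d_P)\to H^{p+1}(\kk_\T)^\sigma\to0 .
\]
\item The Poisson cohomology is finite-dimensional if and only if $K$ has full rank.
\end{enumerate}
\end{theorem}

The proof uses a homotopy along the leaves. Let $\iota$ be the odd $\A$-linear derivation of $\hA$ with $\iota X_a=x_a$ and $\iota e_j=0$, and put $L=D\iota+\iota D$. This is an even derivation commuting with $D$. We have $\iota\hA\subset\J$, and
\begin{equation}\label{eq:L}
Lx_a=x_a,\qquad LX_a=X_a,\qquad L\hA\subset\J,\qquad(L-k)\J^k\subset\J^{k+1},
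\end{equation}
where the last inclusion follows from the first three relations. We want to invert $L$ on $\J$ by a series, and we must check that the series involves only finitely many sites. Let $\hA_m\subset\hA$ consist of the elements which involve only the $u_\alpha$ and $\theta_\alpha$ with $|n_\alpha|\leq m$. Call a subset of $\hA$ \emph{bounded} if it lies in some $\hA_m$.

\begin{lemma}\label{lem:bounded}
For every $\omega\in\hA$ the set $\{L^k\omega\}_{k\geq0}$ is bounded.
\end{lemma}
\begin{proof}
Identify $\theta_\alpha$ with the vector field $\dev_\alpha$, and let $\cL_\alpha$ be the Lie derivative along $X_\alpha$, acting on $\A$, $\Omega^1(\A)$ and $\hA^1$. By \eqref{eq:jacobi}, $[X_\alpha,X_\beta]=\sum_\gamma\dev_\gamma\pi^{\alpha\beta}X_\gamma$. Let $\mc N$ and $\mc Q$ be the kernel and the cokernel of $\rho\colon\Omega^1(\A)\to\hA^1$. By skewsymmetry, $\mc N$ consists of the $1$-forms which vanish on all $X_\alpha$. Hence the $\cL_\alpha$ act on $\mc N$ and on $\mc Q$, and on both the Lie derivative along $fX_\alpha$ equals $f\cL_\alpha$. In particular
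\begin{equation}\label{eq:flat}
[\cL_\alpha,\cL_\beta]=\sum_\gamma\dev_\gamma\pi^{\alpha\beta}\,\cL_\gamma\qquad\text{on $\mc N$ and on $\mc Q$}.
\end{equation}

\emph{Step 1.} Let $w$ belong to $\mc N$ or to $\mc Q$. There is a finite set $F$ such that $\cL_\beta w=0$ for $\beta\notin F$. Let $M_k$ be the $\A$-span of the elements $\cL_{\alpha_1}\cdots\cL_{\alpha_r}w$ with $r\leq k$ and $\alpha_1,\dots,\alpha_r\in F$. Then $\cL_\beta M_k\subset M_{k+1}$ for \emph{every} $\beta\in\II$. This is clear for $k=0$. If $\alpha\in F$ and $w'\in M_{k-1}$, then by \eqref{eq:flat} and induction
\[
\cL_\beta\cL_\alpha w'=\cL_\alpha\cL_\beta w'+\sum_\gamma\dev_\gamma\pi^{\beta\alpha}\,\cL_\gamma w'\in M_{k+1},
\]
and the Leibniz rule gives the claim. Thus $M=\bigcup_kM_k$ is stable under all $\cL_\beta$. On the other hand, for large $m$ the finitely many $\cL_\alpha$, $\alpha\in F$, preserve the $\A$-spans of the $\delta u_\beta$ and of the $\theta_\beta$ with $|n_\beta|\leq m$. So $M$ lies in the span of finitely many $\delta u_\beta$, or of finitely many $e_j$, respectively.

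\emph{Step 2.} Write $\iota=\sum_\alpha g_\alpha\,\dev/\dev\theta_\alpha$, with $g_\alpha\in\A$. By \eqref{eq:D}, the anticommutator of $D$ and $\dev/\dev\theta_\alpha$ is $-\cL_\alpha$ on $\A$ and on $\hA^1$. Hence on these spaces
\[
L=-\sum_\alpha g_\alpha\cL_\alpha+\sum_\alpha(Dg_\alpha)\frac{\dev}{\dev\theta_\alpha},
\]
the sums being finite on each element. In particular $L=-\sum_\alpha g_\alpha\cL_\alpha$ on $\mc Q$. Let $L$ act also on $\Omega^1(\A)$, as the Lie derivative along the derivation $L|_\A=-\sum_\alpha g_\alpha X_\alpha$. Then $L=-\sum_\alpha g_\alpha\cL_\alpha$ on $\mc N$ as well. So, in the notation of Step 1, all the $L^kw$ lie in $M$.

\emph{Step 3.} Let $f\in\A$. By regularity, $\delta f=w+\sum_af_a\,\delta x_a$, where $w\in\mc N$ and $a$ runs over a finite subset of $I$. Since $L\delta x_a=\delta x_a$, we have
\[
\delta L^kf=L^kw+\sum_a\big((L+1)^kf_a\big)\,\delta x_a .
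\]
By Steps 1 and 2 the right-hand side involves a finite set of $\delta u_\beta$ independent of $k$. Hence $\{L^kf\}_{k\geq0}$ is bounded.

\emph{Step 4.} Let $v\in\hA^1$. By Steps 1 and 2, only the $e_j$ in a finite set $J'\subset J$ occur in the expansions of the $L^kv$ in the basis \eqref{eq:basis}. Expand $v$ and the $Le_j$, $j\in J'$, in this basis. Finitely many $X_a$ and finitely many coefficients occur. By Step 3, these coefficients and their images under all powers of $L$ generate a bounded $L$-stable ring. Since $LX_a=X_a$, induction on $k$ shows that $L^kv$ is a combination of the same $X_a$ and of the $e_j$, $j\in J'$, with coefficients in this ring. Hence $\{L^kv\}_{k\geq0}$ is bounded.

The elements satisfying the lemma form a subalgebra, by the Leibniz rule, and $\A$ and $\hA^1$ generate $\hA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Filter $\hA$ by the order of vanishing in the variables $u_\alpha-c_\alpha$ and $\theta_\alpha$. The resulting topology is Hausdorff, each $\hA_m$ is complete, and $D$, $\iota$ and $q$ are continuous. The elements of $\J^k$ have order at least $k$. Put
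\[
\Pi_k=\prod_{r=1}^k\Big(1-\frac Lr\Big),\qquad h_k=\sum_{r=1}^k\frac1r\,\Pi_{r-1},\qquad\text{so that}\quad1-\Pi_k=Lh_k .
\]
By \eqref{eq:L}, $\Pi_k\J\subset\J^{k+1}$, and $\Pi_{k-1}-\Pi_k=\frac1k\Pi_{k-1}L$ maps $\hA$ into $\J^k$. By Lemma \ref{lem:bounded}, the limit $\Pi\omega=\lim\Pi_k\omega$ therefore exists for every $\omega\in\hA$, and $h\omega=\lim h_k\omega$ exists for every $\omega\in\J$.

The map $\Pi$ commutes with $D$, kills $\J$, and satisfies $q\Pi=q$ because $qL=0$. So $\Pi=sq$ for a section $s$ as in the statement. If $\omega\in\J$ is closed, then $h\omega$ is closed and
\[
\omega=Lh\omega=D(\iota h\omega),\qquad\iota h\omega\in\J .
\]
Thus $\J$ is acyclic, which proves (a). Part (b) follows from Lemma \ref{lem:les}.

If $K$ has full rank, then $\hA/\J=\Lambda\kk^*$ is finite-dimensional, and so is the Poisson cohomology. Otherwise choose $\alpha\notin I$ and put $f=s(u_\alpha-c_\alpha)\in\A$. Then $Df=0$, $f(c)=0$, and the linear part $f_1$ of $f$ is not zero. We show that the Casimirs $\int f^k$, $k\geq2$, are linearly independent. Since $\cS$ preserves the degree in the variables $u_\beta-c_\beta$, a linear relation would imply $f_1^k\in(\cS-1)\A$ for some $k\geq2$. Let $y$ and $y'$ be two such variables occurring in $f_1$ at its leftmost and rightmost sites. The monomial $y^{k-1}y'$ occurs in $f_1^k$, and none of its other shifts does. This is impossible, because in an element of $(\cS-1)\A$ the coefficients of the shifts of any monomial add up to zero.
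\end{proof}

\begin{remark}\label{rem:singular}
Regularity cannot be omitted from Theorems \ref{thm:main} and \ref{thm:general}. Consider $K=u(\cS-\cS^{-1})\circ u$ over $\C[u_n]$ or over $\mc O_0$. Both algebras are normal with a base point, and $K$ has full rank. With $\vartheta_n=u_n\theta_n$ we have
\[
Du_n=(\vartheta_{n+1}-\vartheta_{n-1})u_n,\qquad D\theta_n=-(\vartheta_{n+1}-\vartheta_{n-1})\theta_n .
\]
So $D$ preserves all the weights $\deg_{u_n}-\deg_{\theta_n}$. The part of weight zero is the exterior algebra on the $\vartheta_n$; it is an $\cS$-stable direct summand on which $D=0$. Hence the classes of $\int\vartheta_0\vartheta_k$, $k\geq1$, are independent, and $H^2(\hF,d_P)$ is infinite-dimensional.
\end{remark}

\section{Examples}\label{sec:eg}
Unless otherwise stated, $\A$ is any normal algebra which contains the indicated subalgebra $\B$. We list the dimensions of $H^p(\hF,d_P)$ starting from $p=0$ and omitting the final zeros. For two components we write $\theta_n,\zeta_n$ for the variables conjugate to $u_n,v_n$.

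\subsection{Constant and stretched operators}\label{sec:const}
Let $K$ have constant coefficients and $\det K(z)\neq0$. Theorem \ref{thm:main} applies with $\B=\mc C[u_\alpha]$, hence over every normal algebra. The Lie algebra $\kk$ is Abelian, so $b_p=\dim(\Lambda^p\kk^*)^\sigma$. For $H_0$ it consists of the constant sequences. Thus $(b_0,b_1,b_2)=(1,2,1)$ and the dimensions are $3,3,1$, as in \cite{CV}.

Suppose more generally that $\kk$ consists of the $n$-periodic sequences with values in $\mc C^\ell$. Averaging $\det(1+t\sigma^j)$ over $j\in\Z/n\Z$ gives
\begin{equation}\label{eq:stretched}
\sum_pb_p\,t^p=\frac1n\sum_{r\mid n}\varphi(r)\big(1-(-t)^r\big)^{\ell n/r},
\end{equation}
where $\varphi$ is Euler's function. The case $(\ell,n)=(1,2k)$ is the operator $\cS^k-\cS^{-k}$. For $k=1$ we get the dimensions $2,1$, and for $k=2$ we get $2,2,2,1$, in agreement with \cite{CW}. The case $(\ell,n)=(2,k)$ is the operator obtained from $H_0$ by replacing $\cS$ with $\cS^k$. Here $\dim H^2(\hF,d_P)$ equals $4$ for $k=2$ and grows like $\frac43k^2$. This confirms the expectation, expressed in the final remarks of \cite{CV}, that stretching enlarges the cohomology.

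\subsection{Toda and Volterra lattices}
For the second Hamiltonian structures of these lattices $\kk$ has dimension four, and we can treat them together.

\begin{proposition}\label{prop:four}
In the situation of Theorem \ref{thm:main}, let $\kk$ be non-Abelian of dimension $4$. Then the dimensions of the Poisson cohomology are $2,1,1,2,1$ if $\det\sigma=1$, and $1,0,1,1$ if $\det\sigma=-1$. If $K_N$ is invertible, then $\det\sigma=(-1)^\ell$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:quadratic}, $\kk$ is unimodular and $\epsilon=\det\sigma=\pm1$. The nonzero $3$-form $\Phi$ is the contraction of a volume form with a vector $w$, which spans the centre of $\kk$. Since $\Phi$ is $\sigma$-invariant, $\sigma w=\epsilon w$. The form \eqref{eq:form} identifies $H^1(\kk)$ with the centre. By Poincar\'e duality, $H^0(\kk)$, $H^1(\kk)$, $H^3(\kk)$ and $H^4(\kk)$ are one-dimensional, and $\sigma$ acts on them by $1,\epsilon,1,\epsilon$. The Euler characteristic vanishes, so $H^2(\kk)=0$. Now apply \eqref{eq:intro}.

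If $K_N$ is invertible, then $\det\sigma$ is the product of the $2N\ell$ nonzero roots of $\det K_c(z)$, which is $\det K_{-N}(c)/\det K_N(c)=(-1)^\ell$.
\end{proof}

The bivector of the operator $H_2$ in \eqref{eq:H2} is
\[
P_2=\int\left(uu_1\theta\theta_1+uv_1\theta\zeta_1-uv\theta\zeta+u\zeta\zeta_1\right).
\]
Its leading term is invertible over $\B=\mc C[u_n^{\pm1},v_n]$. At the base point $c=(1,0)$ we have $K_c=(\cS-\cS^{-1})\,\mathrm{Id}$, so $\kk$ consists of the $2$-periodic sequences. Formula \eqref{eq:D} gives
\[
\ud\theta_0=-\ud\theta_1=\zeta_0\zeta_1,\qquad\ud\zeta_0=-(\theta_0-\theta_1)\zeta_0,\qquad\ud\zeta_1=(\theta_0-\theta_1)\zeta_1 ,
\]
which are the structure equations of $\mathfrak{gl}_2$.

By a formal deformation of $P_2$ we mean a Poisson bivector in $P_2+t\hF^2[[t]]$. Two of them are equivalent if they are related by a formal Miura transformation $\exp(\ad Y)$, with $Y\in t\hF^1[[t]]$.

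\begin{corollary}\label{cor:toda}
Over any normal algebra containing $u^{-1}$, the Poisson cohomology of $H_2$ has dimensions $2,1,1,2,1$, and $H^2(\hF,d_{P_2})=\mc C[P_2]$. Every formal deformation of $P_2$ is equivalent to $f(t)P_2$ for a unique $f\in1+t\,\mc C[[t]]$.
\end{corollary}
\begin{proof}
The dimensions are given by Proposition \ref{prop:four}. The Cartan cocycle restricts to a volume form on $\mathfrak{sl}_2$, so it is not exact, and $[P_2]\neq0$ by Theorem \ref{thm:main}.

If a deformation has the form $f(t)P_2+t^nQ+O(t^{n+1})$, then $Q$ is closed. Hence $Q=aP_2+[P_2,Y]$ with $a\in\mc C$, and $\exp(t^n\ad Y)$ removes the second summand. Existence follows by induction on $n$. For uniqueness, suppose that $\exp(\ad Y)P_2=f(t)P_2$ with $f\neq1$. The lowest nonzero term of $\exp(\ad Y)P_2-P_2$ is exact and is a multiple of $P_2$, a contradiction.
\end{proof}

The second Hamiltonian structure of the Volterra lattice \cite{kmw13} is the scalar operator
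\[
u\left(u_1\cS^2+(u+u_1)\cS-(u+u_{-1})\cS^{-1}-u_{-1}\cS^{-2}\right)\circ u .
\]
Take $\B=\mc C[u_n^{\pm1}]$ and $c=1$. Then $\kk^*$ has the basis $\theta_{-2},\theta_{-1},\theta_0,\theta_1$, and $\theta_2-\theta_{-2}=-2(\theta_1-\theta_{-1})$. From \eqref{eq:D} we get $\ud\theta_0=\theta_0(\theta_1-\theta_{-1})+\theta_{-1}\theta_1\neq0$. By Proposition \ref{prop:four} the dimensions are $1,0,1,1$.

\subsection{Two-component operators of order \texorpdfstring{$(-1,1)$}{(-1,1)}}
We now go through the normal forms $K=A\cS+B-\cS^{-1}\circ A^T$ listed in \cite[Section 3.1]{CV}.

\begin{enumerate}[(i)]
\item In the family attached to the affine group, $A=u\,\mathrm r\left(\begin{smallmatrix}u_1&v_1\\0&1\end{smallmatrix}\right)$ with $\mathrm r$ constant and invertible, and $B$ is polynomial in $u,v$. Take $\B$ and $c$ as for $H_2$. An element of $\kk$ has arbitrary values $\xi_{-1},\xi_0\in\mc C^2$ at the sites $-1$ and $0$. If $\xi_0=0$, then \eqref{eq:bracket} gives $[\xi,\eta]_{(2,0)}=\xi_{-1}^T\,\mathrm r\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\eta_0$, so $\kk$ is not Abelian. The dimensions are therefore $2,1,1,2,1$ for the whole family.

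\item The constant forms are covered by Section \ref{sec:const}. For the one with degenerate leading term, $K=\left(\begin{smallmatrix}0&\kappa-\cS^{-1}\\\cS-\kappa&0\end{smallmatrix}\right)$, the dimensions are $3,3,1$ if $\kappa=1$. If $\kappa\neq0,1$, then $\sigma$ has eigenvalues $\kappa^{\pm1}$ and the dimensions are $1,1,1$.

\item The previous operator for $\kappa=0$, the type I form with $B\neq0$, and the type II form with invertible coefficient are invertible difference operators. For them $\rho$ is an isomorphism, and by Lemmas \ref{lem:poincare} and \ref{lem:les} the Poisson cohomology is $\mc C$, in degree $0$.

\item The type I form with $B=0$ is $K=\mathrm{diag}(g\cS-\cS^{-1}\circ g,\,0)$, where $g=g(v,v_1)$. If $g(c)\neq0$, it is regular over $\mc O_c$ with $I=\{1\}\times\Z$, so Theorem \ref{thm:general} applies and the cohomology is infinite-dimensional. The algebra $\T$ consists of the power series in the $v_n$. With $g_n=\cS^ng$, the complex of $\kk_\T$ is generated over $\T$ by $\theta_0,\theta_1$ and the $\zeta_n$, with
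\[
\ud\theta_0=\ud\theta_1=0,\qquad\ud\zeta_n=(-1)^n\,\frac{\dev\log(g_n/g_{n-1})}{\dev v_n}\;g_0\,\theta_0\theta_1 .
\]
\end{enumerate}

\section{Final remarks}

For a regular operator of full rank, Theorem \ref{thm:main} reduces the Poisson cohomology to finite-dimensional linear algebra, and the only input is the first-order Taylor expansion of the coefficients at one point. It also explains why the cohomology found in \cite{CW,CV} vanishes in degrees above two: in those cases $\dim\kk\leq2$. For operators that are not of full rank our result is weaker in two respects. It is proved only over formal power series, and it expresses the answer through a Lie algebra of infinite rank. Non-regular points are not covered, and Remark \ref{rem:singular} shows that they behave differently.

The two outer terms of \eqref{eq:main} for $p=2$ have a natural meaning. The space $H^3(\kk)^\sigma$ describes infinitesimal deformations of the quadratic Lie algebra $\kk$ to which $\sigma$ extends, and $H^2(\kk)_\sigma$ describes those of the automorphism $\sigma$, modulo conjugation and inner automorphisms. This suggests that the formal deformations of $K$, up to Miura transformations, correspond to those of the triple $(\kk,\langle\,,\rangle,\sigma)$. We have not proved this in general; Corollary \ref{cor:toda} is consistent with it.

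\end{document}
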